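# A short proof of the compressible Euler limit for the Bose gas in the Gross–Pitaevskii and hard-core limit regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong, Shen and Zhang proved that the mass, momentum and energy densities of a Bose gas converge strongly to those of a compressible Euler flow, in the Gross–Pitaevskii and hard-core limit regimes. We give a short, self-contained proof. The many-body part is a weak–strong uniqueness argument. It uses the conservation laws, one completion of squares, and the equations of motion of the two expectations $\langle a_x\rangle$ and $\langle a_xa_y\rangle$. No fluctuation dynamics is needed.

## 1. Introduction

### 1.1 The theorem

Let $v$ be bounded and radial on $\mathbb R^3$, positive for $|x|<R_0$ and zero for $|x|>R_0$. Let $\lambda\ge1$ and $0<\varepsilon\le1$. On the bosonic Fock space $\mathcal F$, with number operator $\mathcal N$, consider

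$$\mathcal H_N=\frac{\varepsilon^2}2\int\nabla a_x^*\cdot\nabla a_x+\frac1{2N}\iint V_N(x-y)\,a_x^*a_y^*a_ya_x,\qquad V_N(x)=\lambda(N\varepsilon^2)^3v(N\varepsilon^2x).$$

Let $F$ solve $(-\Delta+\lambda v)F=0$ with $F\to1$ at infinity. We recall its standard properties [LSSY, App. C]. It is positive, radial and nondecreasing, and $0\le1-F\le\mathfrak a/|x|$, with $1-F=\mathfrak a/|x|$ for $|x|\ge R_0$. The scattering length $\mathfrak a\in(0,R_0]$ is nondecreasing in $\lambda$, and

$$g:=4\pi\mathfrak a=\int\lambda vF=\int\big(|\nabla F|^2+\lambda vF^2\big).$$

Put $4\pi\mathfrak b=\int|\nabla F|^2$ and $\eta=R_0-\mathfrak a=R_0F(R_0)$. Since $\int\lambda vF^2\le gF(R_0)$,

$$0\le\mathfrak a-\mathfrak b\le\eta. \tag{1}$$

Moreover $\eta\to0$ as $\lambda\to\infty$. Indeed, $\int vF^2\le4\pi R_0/\lambda$, $v>0$ in the ball, and $|\nabla F|\le R_0/|x|^2$ uniformly in $\lambda$ by Gauss's law.

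Let $f_N$ be the Neumann ground state of $-\varepsilon^2\Delta+V_N/N$ on $\{|x|\le\varepsilon^4\}$, set equal to $1$ on the boundary and outside. The initial state is $\Psi_0=U\Xi$, where

$$U=e^{\sqrt N(a^*(\phi^{\rm in})-a(\phi^{\rm in}))}\,e^{\frac12\iint(k\,a_x^*a_y^*-\bar k\,a_xa_y)},\qquad k(x,y)=-N(1-f_N)(x-y)\,\phi^{\rm in}(x)\phi^{\rm in}(y).$$

Here $\phi^{\rm in}\in L^2$ and $\Xi\in\mathcal F$ are unit vectors with

$$\|\langle\varepsilon\nabla\rangle^4\phi^{\rm in}\|_2\le C_0,\qquad\langle\Xi,(\mathcal H_N+\mathcal N+\mathcal N^2/N)\Xi\rangle\le C_0. \tag{2}$$

Write $\Psi=e^{-it\mathcal H_N/\varepsilon}\Psi_0$ and $\langle\,\cdot\,\rangle=\langle\Psi,\cdot\,\Psi\rangle$. Inner products are antilinear on the left. The local densities are

$$\rho_N=\frac{\|a_x\Psi\|^2}{\langle\mathcal N\rangle},\qquad J_N=\frac{\varepsilon\operatorname{Im}\langle a_x\Psi,\nabla a_x\Psi\rangle}{\langle\mathcal N\rangle},$$

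$$E_N^{\rm kin}=\frac{\varepsilon^2\|\nabla a_x\Psi\|^2}{2\langle\mathcal N\rangle},\qquad E_N^{\rm int}=\frac{\int V_N(x-y)\|a_xa_y\Psi\|^2\,dy}{2N\langle\mathcal N\rangle}.$$

Let $0<g_*\le4\pi R_0$. Let $(\rho,u)\in C([0,T_0];H^5\times H^4)$, with $\rho\ge0$ and $\int\rho=1$, solve

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad\partial_tu+u\cdot\nabla u+g_*\nabla\rho=0 \tag{3}$$

with data $(\rho^{\rm in},u^{\rm in})$. With $\sigma^{\rm in}=|\phi^{\rm in}|^2$, the initial modulated energy is

$$\mathcal M^{\rm in}=\frac12\|(i\varepsilon\nabla+u^{\rm in})\phi^{\rm in}\|_2^2+\frac12\int\big((V_Nf_N)*\sigma^{\rm in}\big)\sigma^{\rm in}+\frac{g_*}2\int\rho^{\rm in}(\rho^{\rm in}-2\sigma^{\rm in}).$$

**Theorem 1.** *Assume (2) and $|\mathcal M^{\rm in}|\le C_0$. There are constants $C_*$ and $C$, depending only on $v$, $C_0$, $T_0$ and the norms of $(\rho,u)$, with the following property. If*

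$$\ln N\ge C_*\sqrt\lambda\,\varepsilon^{-40}, \tag{4}$$

*then for all $t\in[0,T_0]$,*

$$\begin{aligned}&\|\rho_N-\rho\|_2^2+\|J_N-\rho u\|_1^2+\big\|E_N^{\rm kin}-\tfrac12\rho|u|^2-2\pi\mathfrak b\rho^2\big\|_1^2+\big\|E_N^{\rm int}-2\pi(\mathfrak a-\mathfrak b)\rho^2\big\|_1^2\\&\qquad\le C\big(|\mathcal M^{\rm in}|+\varepsilon^2+|g_*-g|+N^{-1/40}\big)\end{aligned} \tag{5}$$

*and*

$$\|E_N^{\rm int}\|_1^2\le C\big(\eta^2+N^{-1/40}\big). \tag{6}$$

This contains both cases of the main theorem of Chong, Shen and Zhang [CSZ, Theorem 1.1]. They take $\lambda=(\ln N)^\theta$ with $0\le\theta<1$, and assume $N\gtrsim\exp(\varepsilon^{-100/(1-\theta)})$. Then $\sqrt\lambda\,\varepsilon^{-40}\lesssim\sqrt{\ln N}$, so their restriction, with a large implicit constant, implies (4).

* **Gross–Pitaevskii regime.** Take $\lambda=1$ and $g_*=g$ in (5).
* **Hard-core limit regime.** Take $\theta>0$ and $g_*=4\pi\mathfrak c_0$, where $\mathfrak c_0=R_0$ is the capacity. Then $g_*-g=4\pi\eta$. By (1), we may replace $\mathfrak b$ by $\mathfrak c_0$ in the kinetic term of (5). By (6), the interaction energy vanishes at a rate independent of $\mathcal M^{\rm in}$ and $\varepsilon$.

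Two points in the printed statement of [CSZ] need correcting.

First, the limiting energy densities appear there with $4\pi$ in place of $2\pi$. A factor $\frac12$ has been dropped: the conserved energy density of (3) is $\frac12\rho|u|^2+\frac12g_*\rho^2$, which also agrees with the Gross–Pitaevskii functional in [CSZ].

Second, $\mathcal M^{\rm in}$ can be negative, so we write $|\mathcal M^{\rm in}|$. By (24) below, this only changes the constants in front of the other error terms.

### 1.2 Previous proofs and what is new

The Gross–Pitaevskii equation was first derived by Erdős, Schlein and Yau [ESY]. Quantitative derivations are due to Pickl [P], to Benedikter, de Oliveira and Schlein [BOS], and to Brennecke and Schlein [BS].

To my knowledge, [CSZ] contains the only proof of the Euler limit above. Following [BOS], it conjugates the dynamics by time-dependent Weyl and Bogoliubov transformations. It then bounds each term of the resulting generator, together with its time derivative and its commutator with $\mathcal N$. The energy densities require further expansions. The last step is the modulated energy method of Lin and Zhang [LZ].

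The shortest derivation of the Gross–Pitaevskii equation that I know is by Brennecke and Kroschinsky [BK]; see [TV] for a recent extension. Building on [Br, BBCO], they replace the conjugations by renormalized number and energy operators, and prove operator inequalities for these and for their evolution. Their theorem bounds the condensate depletion for $N$-particle states, a fixed potential and $\varepsilon=1$. Obtaining Theorem 1 that way would require reworking those estimates and adding an analysis of the energy densities.

The proof below needs neither a fluctuation generator nor the evolution of renormalized operators. It rests on three observations.

1. The relative energy is a conserved quantity plus a *linear* functional of $\langle a_x\rangle$. Its time derivative therefore comes from the equation for $\langle a_x\rangle$.
2. The relative energy controls a sum of two squares, whose expansion has no cubic terms (Lemma 5). The same two squares give all four densities at once.
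3. The one singular term in the time derivative is small after integration in time, for every state with bounded energy and particle-number moments. This follows by testing the equation for $\langle a_xa_y\rangle$ against the scattering solution (Lemma 6).

The Bogoliubov transformation occurs only at $t=0$, because the data are defined by it. We also weaken the restriction on $(N,\varepsilon,\lambda)$ and replace the error $1/\ln N$ stated in [CSZ] by a power of $N$. We do not seek the optimal power.

Several ingredients are borrowed. Completing squares with the scattering solution is an idea from [Br, BBCO, BK]. The general scheme is Dafermos's weak–strong uniqueness argument [D]. Lemma 3 is a modified-energy estimate in the spirit of [PTV], and Section 6.2 is the argument of [LZ].

Apart from textbook inequalities, the properties of $F$ above, and the formula for $U^*a_xU$, we quote two results.

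* The defocusing cubic Schrödinger equation is globally well posed in $H^4(\mathbb R^3)$, and conserves mass and energy [C].
* The endpoint Strichartz estimate [KT]: if $i\partial_t\zeta=-\frac12\Delta\zeta+h$ on $\mathbb R^3$, then $\|\zeta\|_{L_t^2L_x^6}\le C(\|\zeta(0)\|_2+\|h\|_{L_t^2L_x^{6/5}})$.

No result of [CSZ], and no result on many-body dynamics, is used.

## 2. Preliminaries

### 2.1 Units and error terms

Measure length and time in units of $\varepsilon$, and put

$$M=N\varepsilon^3,\qquad V(x)=\lambda M^3v(Mx),\qquad\varphi_0(x)=\phi^{\rm in}(\varepsilon x).$$

After the unitary dilation we keep the names $a_x,\Psi,\Xi,U,k$, and set $b_x=M^{-1/2}a_x$. Then $\Psi=e^{-itH}\Psi_0$, where $H$ is the dilated $\mathcal H_N$ and

$$\frac HM=\frac12\int\nabla b_x^*\cdot\nabla b_x+\frac12\iint V(x-y)\,b_x^*b_y^*b_yb_x.$$

The Weyl operator now has amplitude $\sqrt M\varphi_0$. Let $\varphi$ solve

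$$i\dot\varphi=-\tfrac12\Delta\varphi+g|\varphi|^2\varphi,\qquad\varphi(0)=\varphi_0,$$

and let $\mathcal E(\varphi)=\frac12\|\nabla\varphi\|_2^2+\frac g2\|\varphi\|_4^4$ be its energy. By (2), we can choose $K=C\varepsilon^{-3}\ge2$ so that

$$\|\varphi_0\|_{H^4}^2+\mathcal E(\varphi_0)\le K^2,\qquad T_0/\varepsilon\le K.$$

Until Section 6.2, all estimates are uniform in $t\in[0,K]$. Set

$$\Lambda=\exp(\sqrt\lambda K^{13}),\qquad\ell=M^{-1/4},\qquad\delta=\ell^{1/2}=M^{-1/8}.$$

**We write $\mathcal O(X)$ for any quantity of size at most $C\Lambda^CX$.** Constants $C$ never depend on $N,\varepsilon,\lambda$ or $C_*$. In particular, fixed powers of $K$, $\lambda$ and $1/\varepsilon$ are $\mathcal O(1)$.

By (4), $\Lambda\le N^{C/C_*}$. Taking $C_*$ large, we may therefore assume that $M\ell$ is large, that $\ell\le\varepsilon^3$, and that each $\mathcal O(\delta^{1/8})$ below is at most $N^{-1/80}$.

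### 2.2 The Neumann problem

Let $f_r$ be the Neumann ground state of $-M\Delta+V$ on $\{|x|\le r\}$, with eigenvalue $\mu$, set equal to $1$ for $|x|\ge r$. It is positive and radial. In the new units, $f_N$ is $f_{\varepsilon^3}$. Define

$$\omega_r=M(1-f_r),\qquad G_r=\mu f_r\mathbf 1_{|x|\le r},\qquad f_\infty=F(M\,\cdot),\qquad\|h\|_V^2=\int\big(M|\nabla h|^2+V|h|^2\big).$$

For $Mr>R_0$, the eigenvalue equation gives, on all of $\mathbb R^3$,

$$-\Delta\omega_r=Vf_r-G_r,\qquad\text{equivalently}\qquad(-\Delta+V/M)\,\omega_r=V-G_r. \tag{7}$$

**Lemma 2.** *If $Mr$ is large, then $\int Vf_r=\int G_r$ and*

$$0\le G_r\le\frac C{r^3},\qquad|\omega_r|\le\frac C{|x|},\qquad|\nabla\omega_r|\le\frac C{|x|^2},\qquad\|f_r-f_\infty\|_V^2+\Big|\int G_r-g\Big|\le\frac C{Mr}.$$

*Proof.* Since $\|f_\infty\|_V^2=g$, the trial function $f_\infty$ gives $0\le\mu\le Cr^{-3}$. The difference $h=f_r-f_\infty$ vanishes at infinity and solves $(-M\Delta+V)h=G_r$. By the maximum principle,

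$$0\le h\le(-M\Delta)^{-1}G_r\le C(Mr)^{-1}\sup f_r.$$

Hence $f_r\le2$ and $h\le C/(Mr)$. This gives the bounds on $G_r$, on $\omega_r$, and on $\|h\|_V^2=\int G_rh$.

Integrating (7) gives $\int Vf_r=\int G_r\le C$, and Gauss's law then bounds $\nabla\omega_r$. Testing (7) against $f_\infty$ gives $\int G_rf_\infty=g$. Thus $0\le\int G_r-g=\int G_r(1-f_\infty)\le C/(Mr)$. ∎

From now on, $f,\omega,G$ denote $f_\ell,\omega_\ell,G_\ell$. In two-variable expressions, these functions and $V$ are evaluated at $x-y$. Lemma 2 gives

$$\|\omega\|_2+\|\nabla\omega\|_1+M^{-1/2}\|G\|_2\le C\delta,\qquad\|G\|_1\le C. \tag{8}$$

Suppose $W\ge0$ is supported in $\{|x|\le\ell\}$ and $|\int W-W_0|\le C\delta$, where $0\le W_0\le C$. Then

$$\big\|h_1h_2\,\big(W*(h_3h_4)-W_0h_3h_4\big)\big\|_1\le C\delta\prod_{j=1}^4\|h_j\|_{H^1}. \tag{9}$$

This holds because $h_1h_2\in L^3$, $h_3h_4\in W^{1,3/2}$, and $\|h(\cdot-z)-h\|_{3/2}\le|z|\,\|\nabla h\|_{3/2}$. By Lemma 2, (9) applies in the following cases.

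| $W$ | $Vf$, $Vf_{\varepsilon^3}$, $G$ | $M^{-1}\lvert\nabla\omega\rvert^2$ | $Vf^2$ |
|---|---|---|---|
| $W_0$ | $g$ | $4\pi\mathfrak b$ | $4\pi(\mathfrak a-\mathfrak b)$ |

### 2.3 Bounds on $\varphi$

The linearization of the equation for $\varphi$ is

$$i\dot\zeta=L\zeta,\qquad L\zeta=-\tfrac12\Delta\zeta+g\big(2|\varphi|^2\zeta+\varphi^2\bar\zeta\big). \tag{10}$$

The operator $L$ is real-linear and symmetric with respect to $\operatorname{Re}\langle\cdot,\cdot\rangle$. The functions $i\varphi$, $\partial_j\varphi$ and $\dot\varphi$ solve (10).

**Lemma 3.** *We have*

$$\|\varphi\|_\infty\le CK^5,\qquad\int_0^K\|\dot\varphi\|_\infty\,dt\le CK^{18},\qquad\|\varphi\|_{H^4}+\|\dot\varphi\|_{H^2}+\|\ddot\varphi\|_2=\mathcal O(1).$$

*Proof.* The conservation laws give $\|\varphi\|_{H^1}\le CK$. For $j=0,1$, the potential term in (10) has $W^{j,6/5}$ norm at most $C\|\varphi\|_{H^1}^2\|\zeta\|_{H^j}$. The Strichartz estimate on $[0,K]$ therefore gives

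$$\|\zeta\|_{L^2W^{j,6}}\le CK^{5/2}\|\zeta\|_{L^\infty H^j}. \tag{11}$$

Take $\zeta=i\varphi$. Since $W^{1,6}\subset L^\infty$, we get $\int_0^K\|\varphi\|_\infty^2\le CK^7$. The inequality $\||\varphi|^2\varphi\|_{H^4}\le C\|\varphi\|_\infty^2\|\varphi\|_{H^4}$ and Gronwall's lemma give $\|\varphi\|_{H^4}\le Ke^{CK^7}$. Together with the equation, this proves the third claim.

For the polynomial bounds, let $X=\|\dot\varphi\|_{L^\infty L^2}$ and $Q=\operatorname{Re}\langle\zeta,L\zeta\rangle\ge\frac12\|\nabla\zeta\|_2^2$. Since $\operatorname{Re}\langle\dot\zeta,L\zeta\rangle=0$, only the coefficients of $L$ contribute to $\dot Q$. Thus

$$|\dot Q|\le C\|\varphi\|_6\|\dot\varphi\|_2\|\zeta\|_6^2.$$

For $\zeta=\partial_j\varphi$ and $\zeta=\dot\varphi$ we have $Q(0)\le CK^8$, so (11) yields

$$\|\nabla\zeta\|_{L^\infty L^2}^2\le CK^8+CK^6X\|\zeta\|_{L^\infty L^2}^2.$$

The choice $\zeta=\partial_j\varphi$, with $\|\dot\varphi\|_2\le\|\Delta\varphi\|_2+CK^3$, gives $X^2+\|\varphi\|_{H^2}^2\le CK^8(1+X)$. Hence $X+\|\varphi\|_{H^2}\le CK^8$, and $\|\varphi\|_\infty^2\le C\|\varphi\|_{H^1}\|\varphi\|_{H^2}\le CK^9$.

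The choice $\zeta=\dot\varphi$ now gives $\|\dot\varphi\|_{H^1}\le CK^{15}$. The second claim follows from (11) and Cauchy–Schwarz in time. ∎

## 3. Two squares

Put $c_x=b_x-\varphi(x)$ and $c^*(h)=\int h(y)c_y^*\,dy$, with adjoint $c(h)$. For a kernel $\kappa$, write $\kappa_x=\kappa(x,\cdot)$. Define

$$m(x,y)=(\nabla\omega)(x-y)\varphi(x)\varphi(y),$$

$$A_x=\nabla c_x+c^*(m_x),\qquad B_{xy}=b_xb_y-f(x-y)\varphi(x)\varphi(y).$$

Our goal is to show that the two quantities

$$n=\int\|c_x\Psi\|^2,\qquad q=\frac12\int\|A_x\Psi\|^2+\frac12\iint V\|B_{xy}\Psi\|^2$$

are $\mathcal O(\delta)$.

We use three elementary facts. The commutation relations give

$$\|c^*(h)\Psi\|^2=\|c(h)\Psi\|^2+M^{-1}\|h\|_2^2. \tag{12}$$

Young's inequality gives

$$\int\|c(\kappa_x)\Psi\|^2\,dx\le\|W\|_1^2\,n\qquad\text{if }|\kappa(x,y)|\le W(x-y). \tag{13}$$

Finally, let $\nu=((\mathcal N+1)/M)^{1/2}$. The bound $\|b^*(h)\Phi\|\le\|h\|_2\|\nu\Phi\|$ gives, by duality,

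$$\|\langle\Phi,b_y\Phi'\rangle\|_{L^2(dy)}\le\|\nu\Phi\|\,\|\Phi'\|. \tag{14}$$

## 4. The initial state

**Lemma 4.** *We have $n(0)+q(0)=\mathcal O(\delta)$. At all times,*

$$\langle H\rangle/M+\langle\mathcal N^2\rangle/M^2=\mathcal O(1). \tag{15}$$

*Proof.* Both terms in (15) are conserved, so we work at $t=0$. In the new units, $k=-\omega_{\varepsilon^3}\,\varphi\otimes\varphi$. For a kernel $P$, write $(Pa)_x=\int P(x,y)a_y\,dy$, and similarly for $Pa^*$. The standard action of Weyl and Bogoliubov transformations (see, for example, [BOS]) is

$$\sqrt M\,U^*c_xU=a_x+\tau_x,\qquad\tau=pa+sa^*,\qquad p=\sum_{j\ge1}\frac{(k\bar k)^j}{(2j)!},\qquad s=\sum_{j\ge0}\frac{(k\bar k)^jk}{(2j+1)!}.$$

*Kernel bounds.* Gradients of kernels act on the first variable. Lemma 2 and Young's inequality give

$$\|k\|_{\rm HS}+\sup_x\|k_x\|_2+\|\nabla k\|_{\rm op}+\|m\|_{\rm op}\le CK^2.$$

Every term of $p$ and of $s-k$ has at least two factors and begins with $k$. The terms of $s-k$ also end with $k$. Summing the series, we obtain:

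* $p$, $s$, $\nabla p$ and $\nabla(s-k)$ have Hilbert–Schmidt norm $\mathcal O(1)$;
* $w(x):=\|p_x\|_2+\|s_x\|_2$ is $\mathcal O(1)$ in $L^2\cap L^\infty$;
* $|(s-k)(x,y)|\le\mathcal O(1)\|k_x\|_2\|k_y\|_2$.

*Particle number.* For $j=0,1$ and any $\Phi$,

$$\|(\mathcal N+1)^{j/2}\tau_x\Phi\|\le Cw(x)\|(\mathcal N+1)^{(j+1)/2}\Phi\|. \tag{16}$$

By (2), $\|(\mathcal N+1)^{1/2}\Xi\|\le C$ and $\|(\mathcal N+1)\Xi\|^2=\mathcal O(M)$. Hence both $n$ and $\iint\|c_xc_y\Psi\|^2$ are $\mathcal O(1/M)$. Writing $b=\varphi+c$, we conclude that

$$M^{-2}\langle\mathcal N(\mathcal N-1)\rangle=\iint\|b_xb_y\Psi\|^2=\mathcal O(1).$$

*The first square.* We have

$$\sqrt M\,U^*AU=\nabla a+(\nabla p+m\bar s)a+\big(\nabla(s-k)+m\bar p\big)a^*+(\nabla k+m)a^*.$$

Applied to $\Xi$, the first three terms are $\mathcal O(1)$ in $L^2(dx;\mathcal F)$, by (2) and the Hilbert–Schmidt bounds. The last kernel is

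$$\nabla k+m=\nabla(\omega-\omega_{\varepsilon^3})\,\varphi\otimes\varphi-\omega_{\varepsilon^3}\,\nabla\varphi\otimes\varphi.$$

Lemma 2 gives $\|f-f_{\varepsilon^3}\|_V^2\le C\delta$, so $\|\nabla k+m\|_{\rm HS}^2=\mathcal O(M\delta)$. Therefore $\int\|A_x\Psi\|^2=\mathcal O(\delta)$.

*The second square.* We have

$$B_{xy}=\varphi(x)c_y+\varphi(y)c_x+(f_{\varepsilon^3}-f)\varphi(x)\varphi(y)+\big(c_xc_y-k(x,y)/M\big).$$

The first three terms contribute $\mathcal O(n+\delta)$ to $\iint V\|B_{xy}\Psi\|^2$. For the last one, $[a_x,\tau_y]=s(x,y)$ gives

$$MU^*c_xc_yU-k(x,y)=a_xa_y+Z_{xy},\qquad Z_{xy}=(s-k)(x,y)+\tau_ya_x+\tau_xa_y+\tau_x\tau_y.$$

By (2), $\iint V\|a_xa_y\Xi\|^2\le2MC_0$. By (16), $\|Z_{xy}\Xi\|\le\mathcal O(1)(d(x)+d(y))$, where

$$d(x)=\|k_x\|_2+\|(\mathcal N+1)^{1/2}a_x\Xi\|+\|(\mathcal N+1)^{1/2}\tau_x\Xi\|,\qquad\|d\|_2^2=\mathcal O(M).$$

Since $\|V\|_1=\lambda\|v\|_1$, the last term of $B_{xy}$ contributes $\mathcal O(1/M)$. Thus $q(0)=\mathcal O(\delta)$.

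*Energy.* Insert $\nabla b_x=A_x+\nabla\varphi(x)-c^*(m_x)$ and $b_xb_y=B_{xy}+f\varphi(x)\varphi(y)$ into $\langle H\rangle/M$. By (9), (12) and (13), the result is $\mathcal O(1)$. ∎

## 5. Propagation

This section uses only the conclusions of Lemma 4. We may therefore assume that $\Psi_0$ lies in a bounded spectral subspace of $H+\mathcal N$. Indeed, normalized spectral truncations converge in the conserved norm $\|(1+H+\mathcal N^2)^{1/2}\,\cdot\,\|$, and $n$, $q$ and the left side of (15) are continuous in that norm. After truncation, $\Psi$ has finitely many sectors, each $C^1$ in time with values in $H^2$. This justifies the computations below.

Define

$$\chi(x)=\langle c_x\rangle,\qquad\alpha(x,y)=\langle b_xb_y\rangle,\qquad\beta(x,y)=\langle c_xc_y\rangle.$$

Then

$$\alpha-\beta=\varphi\otimes\varphi+\varphi\otimes\chi+\chi\otimes\varphi. \tag{17}$$

By (14) and (15), $n$ and the $H^1$ norms of $\chi$, $\alpha$ and $\beta$ are $\mathcal O(1)$.

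Suppose $\zeta$ is bounded and $\|\zeta\|_2=\mathcal O(1)$. For $\kappa=G\,\zeta\otimes\varphi$ we have $\langle\kappa,\beta\rangle=\int\langle c^*(\kappa_x)\Psi,c_x\Psi\rangle\,dx$. Hence (8), (12), (13) and Lemma 3 give

$$|\langle G\,\zeta\otimes\varphi,\beta\rangle|\le CK^5\|\zeta\|_\infty\,n+\mathcal O(\delta). \tag{18}$$

Define the *relative energy* $e$ by the first formula below. The second is an identity.

$$e=\frac{\langle H\rangle}M-\mathcal E(\varphi)-2\operatorname{Re}\langle i\dot\varphi,\chi\rangle,\qquad n=\frac{\langle\mathcal N\rangle}M-\|\varphi\|_2^2-2\operatorname{Re}\langle\varphi,\chi\rangle. \tag{19}$$

In each formula, only the last term depends on time.

**Lemma 5.** *There is a constant $C_1$ such that $|q-e|\le C_1K^{10}n+\mathcal O(\delta)$.*

*Proof.* Expanding the two squares and using (12) gives the exact identity

$$\begin{aligned}q={}&\frac{\langle H\rangle}M-\frac12\|\nabla\varphi\|_2^2-\operatorname{Re}\langle\nabla\varphi,\nabla\chi\rangle\\&+\operatorname{Re}\langle m,\nabla_x\beta\rangle-\operatorname{Re}\langle Vf\,\varphi\otimes\varphi,\alpha\rangle\\&+\frac12\iint\big(M^{-1}|\nabla\omega|^2+Vf^2\big)|\varphi\otimes\varphi|^2+\frac12\int\|c(m_x)\Psi\|^2.\end{aligned}$$

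By (8), (9) and (13), the third line is $\frac g2\|\varphi\|_4^4+\mathcal O(\delta)$.

In the second line, integrate by parts in $x$ and use (7). In the remaining term with $\nabla\omega$, integrate by parts in $y$. This gives

$$\langle m,\nabla_x\beta\rangle=\langle(Vf-G)\,\varphi\otimes\varphi,\beta\rangle-\iint\omega\,\nabla\bar\varphi(x)\cdot\nabla_y\big(\bar\varphi(y)\beta\big).$$

The last integral is $\mathcal O(\|\omega\|_2\|\beta\|_{H^1})=\mathcal O(\delta)$. The singular kernel $Vf$ now multiplies only $\alpha-\beta$. By (17) and (9), the second line equals

$$-g\|\varphi\|_4^4-2g\operatorname{Re}\langle|\varphi|^2\varphi,\chi\rangle-\operatorname{Re}\langle G\,\varphi\otimes\varphi,\beta\rangle+\mathcal O(\delta).$$

Adding the three lines and using the equation for $\varphi$, we find

$$q=e-\operatorname{Re}\langle G\,\varphi\otimes\varphi,\beta\rangle+\mathcal O(\delta).$$

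Now apply (18) with $\zeta=\varphi$. ∎

The next lemma says that, after integration in time, $V$ acts on $\alpha$ like the soft potential $G$. The only information about the state that it uses is (15).

**Lemma 6.** *Let $\zeta$ have norm $\mathcal O(1)$ in $C([0,K];H^2)\cap C^1([0,K];L^2)$. Then*

$$\int_0^t\langle(V-G)\,\zeta\otimes\varphi,\alpha\rangle\,dt'=\mathcal O(\delta).$$

*Proof.* Commuting $b_xb_y$ with $H$ gives

$$i\dot\alpha=\big(-\tfrac12\Delta_x-\tfrac12\Delta_y+V/M\big)\alpha+Y+Y^{\mathsf T},$$

where $Y^{\mathsf T}(x,y)=Y(y,x)$ and

$$Y(x,y)=\int V(x-z)\langle b_z\Psi,b_y\,b_zb_x\Psi\rangle\,dz.$$

By (14), Cauchy–Schwarz and (15),

$$\int\|Y_x\|_2\,dx\le\iint V(x-z)\|\nu b_z\Psi\|\,\|b_zb_x\Psi\|\le\Big(\|V\|_1\,\frac{\langle\mathcal N^2\rangle}{M^2}\,\frac{2\langle H\rangle}M\Big)^{1/2}=\mathcal O(1).$$

Put $h=\zeta\otimes\varphi$ and test the equation against $\omega h$. By (7), with $\nabla$ and $\Delta$ acting on $\mathbb R^6$,

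$$i\frac d{dt}\langle\omega h,\alpha\rangle=\langle(V-G)h,\alpha\rangle+i\langle\omega\dot h,\alpha\rangle+\langle\omega\nabla h,\nabla\alpha\rangle+\tfrac12\langle\omega\Delta h,\alpha\rangle+\langle\omega h,Y+Y^{\mathsf T}\rangle.$$

The last term is at most $2\|h\|_\infty\|\omega\|_2\int\|Y_x\|_2\,dx=\mathcal O(\delta)$.

By Lemma 3, each of $h$, $\dot h$, $\nabla h$ and $\Delta h$ is a sum of products $h_1\otimes h_2$ with $\|h_1\|_2\|h_2\|_\infty=\mathcal O(1)$. For such a product,

$$\|\omega\,h_1\otimes h_2\|_2\le\|\omega\|_2\|h_1\|_2\|h_2\|_\infty=\mathcal O(\delta).$$

Since $\|\alpha\|_{H^1}=\mathcal O(1)$, the three middle terms are $\mathcal O(\delta)$, and so is $\langle\omega h,\alpha\rangle$. Integrating in time proves the lemma. ∎

**Proposition 7.** *We have $n+q=\mathcal O(\delta)$ on $[0,K]$.*

*Proof.* Put $\gamma=(C_1+1)K^{10}$ and $\Theta=q+K^{10}n$. By Lemmas 4 and 5,

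$$\Theta\le e+\gamma n+\mathcal O(\delta),\qquad(e+\gamma n)(0)=\mathcal O(\delta). \tag{20}$$

The function $\zeta=\dot\varphi-i\gamma\varphi$ solves the linearized equation (10). By (19),

$$e+\gamma n=\text{constant}-2\operatorname{Re}\langle i\zeta,\chi\rangle.$$

Commuting $b_x$ with $H$ gives $i\dot\chi=L\chi+S$, where

$$S(x)=\int V\langle b_y^*b_xb_y\rangle\,dy-g\big(|\varphi|^2\varphi+2|\varphi|^2\chi+\varphi^2\bar\chi\big)(x).$$

Since $L$ is symmetric, the terms containing $L$ cancel in the time derivative:

$$\frac d{dt}(e+\gamma n)=2\operatorname{Re}\langle\zeta,S\rangle. \tag{21}$$

Writing $b_y^*=c_y^*+\bar\varphi(y)$, we decompose

$$\begin{aligned}V\langle b_y^*b_xb_y\rangle={}&V\langle c_y\Psi,B_{xy}\Psi\rangle+(V-G)\bar\varphi(y)\alpha+G\bar\varphi(y)\beta\\&+\big[Vf\,\varphi(x)\varphi(y)\bar\chi(y)+G\bar\varphi(y)(\alpha-\beta)\big].\end{aligned}$$

Multiply by $\bar\zeta(x)$ and integrate in $x$ and $y$.

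* The first term is at most $C\|\zeta\|_\infty\sqrt{\lambda nq}$, by Cauchy–Schwarz.
* The second has time integral $\mathcal O(\delta)$, by Lemma 6.
* The third is at most $CK^5\|\zeta\|_\infty n+\mathcal O(\delta)$, by (18).
* The bracket cancels the terms of $S$ containing $g$, up to $\mathcal O(\delta)$, by (17) and (9).

Both $\sqrt{nq}$ and $K^5n$ are at most $K^{-5}\Theta$. So (20) and (21) give

$$\Theta(t)\le\mathcal O(\delta)+C\sqrt\lambda\,K^{-5}\int_0^t\|\zeta\|_\infty\,\Theta\,dt'.$$

By Lemma 3, $\int_0^K\|\zeta\|_\infty\le CK^{18}$. Gronwall's lemma yields $\Theta\le\mathcal O(\delta)\exp(C\sqrt\lambda K^{13})=\mathcal O(\delta)$. ∎

## 6. Proof of Theorem 1

### 6.1 The densities

Proposition 7 says that

$$b_x\Psi\approx\varphi(x)\Psi,\qquad\nabla b_x\Psi\approx\nabla\varphi(x)\Psi-c^*(m_x)\Psi,\qquad b_xb_y\Psi\approx f\varphi(x)\varphi(y)\Psi.$$

The errors are $\mathcal O(\delta^{1/2})$, in $L^2(dx;\mathcal F)$ for the first two and in $L^2(V\,dx\,dy;\mathcal F)$ for the third. All the terms have norm $\mathcal O(1)$.

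By (8) and (13), $|\langle c^*(m_x)\rangle|\le\|c(m_x)\Psi\|$ is $\mathcal O(\delta)$ in $L^2(dx)$. By (12) and (9), $\|c^*(m_x)\Psi\|^2=4\pi\mathfrak b|\varphi|^4+\mathcal O(\delta)$ in $L^1(dx)$. Taking inner products, we obtain, up to $\mathcal O(\delta^{1/2})$ in $L^1(dx)$,

$$\begin{aligned}\|b_x\Psi\|^2&\approx|\varphi|^2,&\operatorname{Im}\langle b_x\Psi,\nabla b_x\Psi\rangle&\approx\operatorname{Im}(\bar\varphi\nabla\varphi),\\\|\nabla b_x\Psi\|^2&\approx|\nabla\varphi|^2+4\pi\mathfrak b|\varphi|^4,\qquad&\int V\|b_xb_y\Psi\|^2\,dy&\approx4\pi(\mathfrak a-\mathfrak b)|\varphi|^4.\end{aligned} \tag{22}$$

Integrating the first relation gives $\langle\mathcal N\rangle/N=1+\mathcal O(\delta^{1/2})$.

Since $|\nabla\|b_x\Psi\||\le\|\nabla b_x\Psi\|$, Sobolev's inequality shows that both sides of the first relation are $\mathcal O(1)$ in $L^3$. By interpolation, that relation also holds in $L^2$, with error $\mathcal O(\delta^{1/8})$.

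### 6.2 The Euler limit

Return to the original units. The function $\phi(t,x)=\varphi(t/\varepsilon,x/\varepsilon)$ solves

$$i\varepsilon\partial_t\phi=-\tfrac{\varepsilon^2}2\Delta\phi+g|\phi|^2\phi,\qquad\phi(0)=\phi^{\rm in}.$$

Put $\sigma=|\phi|^2$ and $J=\varepsilon\operatorname{Im}(\bar\phi\nabla\phi)$. Section 6.1 gives, on $[0,T_0]$,

$$\begin{aligned}&\|\rho_N-\sigma\|_2+\|J_N-J\|_1+\big\|E_N^{\rm kin}-\tfrac12|\varepsilon\nabla\phi|^2-2\pi\mathfrak b\sigma^2\big\|_1\\&\qquad+\big\|E_N^{\rm int}-2\pi(\mathfrak a-\mathfrak b)\sigma^2\big\|_1\le N^{-1/80}.\end{aligned} \tag{23}$$

Let $D=-i\varepsilon\nabla-u$ and

$$\mathcal M(t)=\tfrac12\|D\phi\|_2^2+\tfrac g2\|\sigma-\rho\|_2^2.$$

Here $g$ is bounded below by its positive value at $\lambda=1$. At the initial time,

$$\mathcal M^{\rm in}-\mathcal M(0)=\frac12\int\big((V_Nf_N)*\sigma^{\rm in}-g\sigma^{\rm in}\big)\sigma^{\rm in}+\frac{g_*-g}2\int\rho^{\rm in}(\rho^{\rm in}-2\sigma^{\rm in}).$$

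The first integral is $\mathcal O(\delta)$ by (9). The second is at most $3\|\rho^{\rm in}\|_\infty$ in absolute value. Hence

$$|\mathcal M^{\rm in}-\mathcal M(0)|\le C|g_*-g|+N^{-1/40}. \tag{24}$$

The local conservation laws for $\phi$ are

$$\partial_t\sigma+\operatorname{div}J=0,\qquad\partial_tJ+\varepsilon^2\operatorname{div}\operatorname{Re}(\nabla\phi\otimes\nabla\bar\phi)+\tfrac g2\nabla\sigma^2=\tfrac{\varepsilon^2}4\nabla\Delta\sigma.$$

Also, $\mathcal M$ is the conserved energy of $\phi$ plus $\int\big(\frac12\sigma|u|^2-u\cdot J-g\sigma\rho+\frac g2\rho^2\big)$. Differentiating and using (3) gives

$$\begin{aligned}\dot{\mathcal M}={}&-\int\nabla u:\operatorname{Re}(D\phi\otimes\overline{D\phi})-\frac g2\int(\sigma-\rho)^2\operatorname{div}u\\&-\frac{\varepsilon^2}4\int\nabla\sigma\cdot\nabla\operatorname{div}u+(g_*-g)\int\nabla\rho\cdot(J-\sigma u).\end{aligned}$$

Since $\bar\phi D\phi=J-\sigma u-\frac{i\varepsilon}2\nabla\sigma$, both $\|J-\sigma u\|_1$ and $\frac\varepsilon2\|\nabla\sigma\|_1$ are at most $\|D\phi\|_2$. The functions $\nabla u$, $\nabla^2u$ and $\nabla\rho$ are bounded. Therefore $\dot{\mathcal M}\le C(\mathcal M+\varepsilon^2+|g_*-g|^2)$. Gronwall's lemma and (24) give

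$$\mathcal M(t)\le C\big(|\mathcal M^{\rm in}|+\varepsilon^2+|g_*-g|+N^{-1/40}\big). \tag{25}$$

In particular, $\mathcal M\le C$ and $\|\sigma\|_2\le C$.

Finally, $\|\sigma-\rho\|_2\le C\sqrt{\mathcal M}$. By Cauchy–Schwarz, each of the following has $L^1$ norm at most $C\sqrt{\mathcal M}$:

$$\begin{aligned}J-\rho u&=(J-\sigma u)+(\sigma-\rho)u,\\|\varepsilon\nabla\phi|^2-\rho|u|^2&=|D\phi|^2+2u\cdot(J-\sigma u)+(\sigma-\rho)|u|^2,\\\sigma^2-\rho^2&=(\sigma-\rho)(\sigma+\rho).\end{aligned}$$

Together with (23) and (25), this proves (5). By (23) and (1),

$$\|E_N^{\rm int}\|_1\le2\pi\eta\|\sigma\|_2^2+N^{-1/80},$$

which proves (6). ∎

## References

[BOS] N. Benedikter, G. de Oliveira, B. Schlein, *Quantitative derivation of the Gross–Pitaevskii equation*, Comm. Pure Appl. Math. 68 (2015); arXiv:1208.0373.

[BBCO] C. Brennecke, M. Brooks, C. Caraci, J. Oldenburg, *A short proof of Bose–Einstein condensation in the Gross–Pitaevskii regime and beyond*, arXiv:2401.00784.

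[BK] C. Brennecke, W. Kroschinsky, *Derivation of the Gross–Pitaevskii dynamics through renormalized excitation number operators*, arXiv:2407.10650.

[BS] C. Brennecke, B. Schlein, *Gross–Pitaevskii dynamics for Bose–Einstein condensates*, Anal. PDE 12 (2019); arXiv:1702.05625.

[Br] M. Brooks, *Diagonalizing Bose gases in the Gross–Pitaevskii regime and beyond*, arXiv:2310.11347.

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[CSZ] J. Chong, S. Shen, Z. Zhang, *Derivation of the compressible Euler equations from the dynamics of interacting Bose gas in the hard-core limit regime*, arXiv:2409.14812.

[D] C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Ration. Mech. Anal. 70 (1979).

[ESY] L. Erdős, B. Schlein, H.-T. Yau, *Derivation of the Gross–Pitaevskii equation for the dynamics of Bose–Einstein condensate*, Ann. of Math. 172 (2010).

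[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).

[LSSY] E. H. Lieb, R. Seiringer, J. P. Solovej, J. Yngvason, *The Mathematics of the Bose Gas and its Condensation*, Birkhäuser, 2005.

[LZ] F. Lin, P. Zhang, *Semiclassical limit of the Gross–Pitaevskii equation in an exterior domain*, Arch. Ration. Mech. Anal. 179 (2006).

[P] P. Pickl, *Derivation of the time dependent Gross–Pitaevskii equation with external fields*, Rev. Math. Phys. 27 (2015); arXiv:1001.4894.

[PTV] F. Planchon, N. Tzvetkov, N. Visciglia, *On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds*, Anal. PDE 10 (2017).

[TV] A. Triay, F. L. A. Visconti, *Derivation of the 3D quintic Gross–Pitaevskii equation*, arXiv:2602.06481.
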